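\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ad}{\operatorname{Ad}}
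\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Automorphic Harish-Chandra modules]{A classification of irreducible automorphic\\ Harish-Chandra modules for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n$, the irreducible Harish-Chandra modules for $\GL_n(\R)$ that are generated by automorphic forms for subgroups of finite index in $\SL_n(\Z)$. No growth condition is imposed. A module occurs in scalar-valued forms if and only if its annihilator in the enveloping algebra is completely prime, and it is then realized by Eisenstein series. We also settle the question for vector-valued forms of any given type, and show that every irreducible module occurs for some type. Finally, we turn to extensions. All Harish-Chandra modules occur in vector-valued forms if $n\le 3$, while for each $n\ge4$ we construct modules which never occur.
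\end{abstract}

\maketitle

\section{Introduction and statement of results}

An automorphic form on a real reductive group generates a Harish-Chandra module, which records the covariant differential equations that the form satisfies. For square-integrable forms on a semisimple group only countably many modules arise, and no explicit list is expected. Once square-integrability is given up, it becomes reasonable to ask for a complete answer. Following work of Schulze-Pillot \cite{SP}, Bringmann and Kudla \cite{BK} listed the nine kinds of modules that a harmonic Maass form on $\SL_2(\R)$ can generate. They realized all of them, and found that some require vector-valued forms. Alfes-Neumann, Burban, and Raum \cite{ABR} did the same for polyharmonic forms. The study of the analogous phenomena for other groups is proposed in \cite{BK}. The results in higher rank that we know of concern particular families, such as nearly holomorphic and harmonic Siegel forms \cite{PSS,WR} or Eisenstein series for maximal parabolic subgroups \cite{HM}.

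In this paper we take $G:=\GL_n(\R)$, with $n\ge 2$ arbitrary, and call a Harish-Chandra module \emph{automorphic} if it embeds in the smooth functions on $\Gamma\backslash G$ for some $\Gamma$ of finite index in $\SL_n(\Z)$. It matters that we ask for an embedding, since every irreducible module is a subquotient of a space of automorphic forms, cf.~\cite{La}. Our main result, Theorem~\ref{main}, says that, for an irreducible Harish-Chandra module $L$,
\begin{equation}\label{slogan}
L\text{ is automorphic}\quad\Longleftrightarrow\quad U(\g)/\Ann L\text{ has no zero divisors}.
\end{equation}
Here $\g:=\mathfrak{gl}_n(\C)$, and the condition on the right says that $\Ann L$ is \emph{completely prime}. The theorem also identifies these modules as the irreducible submodules of suitably ordered degenerate principal series, and realizes each of them by Eisenstein series for a congruence subgroup. In particular, the automorphy of $L$ depends only on its annihilator, and requiring moderate growth does not change the answer.

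For $n=2$, (\ref{slogan}) excludes just the finite-dimensional modules of dimension greater than $1$, which is the obstruction observed in \cite{SP,BK}. For $n\ge3$ it excludes infinite-dimensional modules as well. For example, induce to $\GL_3(\R)$ an irreducible finite-dimensional representation $F$ of $\GL_2(\R)$ together with a character of $\GL_1(\R)$ in general position. If $\dim F>1$, then no constituent is automorphic.

Our second result, Theorem~\ref{types}, treats forms with values in a finite-dimensional representation $V$. An irreducible module occurs for the type $V$ exactly if it embeds in $L'\otimes V$ for some $L'$ satisfying (\ref{slogan}), and every irreducible module occurs for some $V$.

The third result, Theorem~\ref{extensions}, concerns reducible modules. The examples in \cite{BK,ABR} suggest that everything permitted by the Lie algebra should be realized by vector-valued forms. We prove that this holds for \emph{all} Harish-Chandra modules if $n\le3$, and that it fails for every $n\ge4$. The counterexamples are explicit, and the constants form their only irreducible submodule.

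The implication from left to right in (\ref{slogan}) starts from the Fourier expansion along columns of Piatetski-Shapiro and Shalika \cite{Sh}; see \cite{JL} for non-cuspidal forms, and \cite{AGS,GS} for the local theory of derivatives. The new point is Lemma~\ref{density}. By the Zariski density of $\GL_n(\Q)$, the vanishing of Fourier coefficients of a single form constrains the Whittaker vectors in \emph{every} module with the same annihilator. That uniqueness of Whittaker vectors forces an ideal to be completely prime is an idea of M{\oe}glin \cite{M2}. For the converse we use her classification of completely prime ideals \cite{M1}, in the form given by Brundan \cite{Br}. We pass from ideals to modules by tensoring with finite-dimensional representations and by a count in the spirit of \cite{BMSZ}. The Eisenstein series that we need were studied for maximal parabolic subgroups by Hanzer and Mui\'c \cite{HM}.

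\begin{remark}
For $n\ge4$ we do not decide precisely which reducible modules occur. Theorem~\ref{extensions} contains a sufficient condition.
\end{remark}

\section{Automorphic forms on $\GL_n$}

We write $G=G_n$, $K:=\mathrm O(n)$, and $Z(\g)$ for the center of $U(\g)$. Let $E_{ij}$ be the matrix units, $\n$ the span of those with $i<j$, and $\delta$ the half sum of the positive roots. A \emph{Harish-Chandra module} is a $(\g,K)$-module of finite length. We view infinitesimal characters as multisets of $n$ complex numbers.

A \emph{type} is a finite-dimensional algebraic representation $(\rho,V)$ of $\GL_n(\C)$. For $\Gamma$ of finite index in $\SL_n(\Z)$, let $A(G,V;\Gamma)$ be the space of smooth, right $K$-finite and $Z(\g)$-finite functions $f:G\to V$ with $f(\gamma g)=\rho(\gamma)f(g)$ for $\gamma\in\Gamma$. A Harish-Chandra module is \emph{automorphic of type $V$} if it embeds in one of these spaces. Let $\cA$ be the union over $\Gamma$ of the spaces $A(G,\C;\Gamma)$. Replacing $f(g)$ by $\rho(g)^{-1}f(g)$ shows that
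\begin{equation}\label{tensor}
M\text{ is automorphic of type }V\quad\Longleftrightarrow\quad M\text{ embeds in }\cA\otimes V .
\end{equation}

\begin{remark}
For $n\ge3$, every finite-dimensional complex representation of $\Gamma$ agrees with a type on a subgroup of finite index \cite[\S16]{BMS}. Thus nothing is gained by allowing more general $\rho$.
\end{remark}

Let $M^*$ be the full algebraic dual of $M$, and let $u\mapsto u^t$ be the anti-automorphism of $U(\g)$ which is $-1$ on $\g$, so that $\Ann M^*=(\Ann M)^t$. Two-sided ideals $J\subset U(\g)$ are stable under $\GL_n(\C)$, so $JM$ is a $(\g,K)$-submodule of $M$. It follows that, for an irreducible Harish-Chandra module $L$,
\begin{equation}\label{faithful}
\Ann N=\Ann L^*\qquad\text{for every non-zero $\g$-submodule }N\subset L^*.
\end{equation}

We write $d(M)$ for the Gelfand--Kirillov dimension of the algebra $U(\g)/\Ann M$, and use the following standard facts \cite{Ja,V1}. The number $d(M)$ does not increase on passing to a subquotient, and is unchanged by dualizing or by tensoring with a non-zero type. If $\Ann M$ is prime and properly contained in $\Ann M'$, then $d(M')<d(M)$. For a Harish-Chandra module, $d(M)$ is twice the degree of growth of its $K$-types. In particular, a module induced from a finite-dimensional representation of a parabolic subgroup with blocks of sizes $n_i$ has $d(M)=n^2-\sum n_i^2$.

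\section{The ideal defined by an automorphic form}

Embed $\GL_j$ in the upper left corner of $\GL_n$, and let $P_j\subset\GL_j$ be the subgroup of matrices with last row $(0,\dots,0,1)$. Then $P_j=\GL_{j-1}\ltimes C_j$, where $C_j$ is the vector group with Lie algebra $\fc_j:=\operatorname{span}\{E_{kj}:k<j\}$. For $D\subset\{2,\dots,n\}$, set $\fu_D:=\bigoplus_{j\in D}\fc_j$. This is a subalgebra of $\n$. Let $\psi_D$ be the character of $\n$ whose value on $E_{j-1,j}$ is $2\pi i$ for $j\in D$ and $0$ for $j\notin D$. We call a vector $v$ in a $\g$-module a \emph{$D$-vector} if
$$Xv=\psi_D(X)v\qquad\text{for all }X\in\fu_D,$$
and a \emph{full $D$-vector} if this holds for all $X\in\n$.

Besides the right action on functions, we use the left action $(\gamma\cdot f)(g):=f(\gamma^{-1}g)$ and its derivative $u\cdot f$, for $u\in U(\g)$. Let $M\subset\cA$ be any $(\g,K)$-submodule, and let $W_n$ be the span of the $\gamma\cdot f$ with $\gamma\in\GL_n(\Q)$ and $f\in M$. A smooth function $f$ which is left invariant under a lattice in $C_j(\Q)$ has a Fourier expansion
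$$f=\sum_{\eta\in\Q^{j-1}}f_\eta,\qquad E_{kj}\cdot f_\eta=2\pi i\,\eta_k f_\eta,$$
which may be differentiated term by term. Viewing $\eta$ as a row vector, we have
\begin{equation}\label{covariance}
h\cdot f_{\eta h}=(h\cdot f)_\eta\qquad\text{for }h\in\GL_{j-1}(\Q).
\end{equation}
Put $p_jf:=f_{(0,\dots,0,1)}$. Given $D$, define successively
$$W_{j-1}:=p_jW_j\quad\text{if }j\in D,\qquad W_{j-1}:=W_j\quad\text{if }j\notin D.$$
This makes sense: since $p_j$ commutes with $P_{j-1}(\Q)$, induction shows that $W_j$ is stable under $P_j(\Q)$ and that each of its elements is invariant under a subgroup of finite index in $P_j(\Z)$.

We say that $D$ is \emph{adapted} to $M$ if $p_jW_j=0$ for all $j\notin D$. For such $j$, (\ref{covariance}) shows that all $f_\eta$ with $f\in W_j$ and $\eta\neq0$ vanish, so that
\begin{equation}\label{column}
\fc_j\cdot W_j=0\qquad(j\notin D).
\end{equation}
If $M\ne0$, there is an adapted $D$ with $W_1\ne0$. Indeed, going down from $j=n$, we put $j$ into $D$ whenever $p_jW_j\neq0$.

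\begin{lemma}\label{density}
Let $D$ be adapted to $M\subset\cA$, and let $\fa:=\{u\in U(\g):u\cdot W_n=0\}$.
\begin{enumerate}
\item[(i)] $\fa$ is a two-sided ideal, and $\fa^t$ annihilates $M$.
\item[(ii)] In any $\g$-module annihilated by $\fa$, every $D$-vector is full.
\item[(iii)] If $W_1\ne0$, then $M^*$ contains a non-zero full $D$-vector.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left ideal $\fa$ is stable under $\Ad\GL_n(\Q)$, hence under $\Ad\GL_n(\C)$ by Zariski density. It is therefore two-sided. The right derivative of $f$ by $u^t$, evaluated at $g$, is $(\Ad(g)u\cdot f)(g)$, and this vanishes for $u\in\fa$ and $f\in M$.

(ii) Let $v$ be a $D$-vector with $\fa v=0$, and set $\fa_j:=\{u\in U(\g):u\cdot W_j=0\}$. We show by descending induction that $\fa_jv=0$. This suffices, because $\fc_j\subset\fa_j$ for $j\notin D$ by (\ref{column}).

Suppose that $\fa_jv=0$. If $j\notin D$, then $\fa_{j-1}=\fa_j$. So let $j\in D$ and $u\in\fa_{j-1}$. For $\eta_{j-1}\neq0$, let $h_\eta\in\GL_{j-1}$ be the identity matrix with its last row replaced by $\eta$. For large $m$ we can write
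$$\eta_{j-1}^m\,\Ad(h_\eta^{-1})u=\sum_l s_l(\eta)\,u_l,$$
with $u_l\in U(\g)$ and polynomials $s_l$ divisible by $\eta_{j-1}$. Define
$$\tilde u:=\sum_l u_l\,s_l\Big(\frac{E_{1j}}{2\pi i},\dots,\frac{E_{j-1,j}}{2\pi i}\Big)\in U(\g).$$
Let $f\in W_j$. If $\eta_{j-1}=0$, then clearly $\tilde u\cdot f_\eta=0$. Otherwise (\ref{covariance}) gives
$$\tilde u\cdot f_\eta=\eta_{j-1}^m\;h_\eta^{-1}\cdot u\cdot p_j(h_\eta\cdot f)=0.$$
Hence $\tilde u\in\fa_j$. On the other hand, $\tilde uv=uv$, since $v$ is a $D$-vector and $h_{(0,\dots,0,1)}=1$. Thus $uv=0$.

(iii) For $j<k$, the group $C_j$ normalizes $\fc_k$ and fixes $\psi_D|_{\fc_k}$. Together with (\ref{column}), this shows that $W_1$ consists of full $D$-vectors for the left action. Let $p$ be the composite of the $p_j$ with $j\in D$, and choose $\gamma$ such that the map $f\mapsto p(\gamma\cdot f)$ is non-zero on $M$. This map commutes with the right action of $(\g,K)$. Its image consists of $K$-finite and $Z(\g)$-finite, hence real analytic, functions. As $K$ meets both components of $G$, they cannot all vanish at $1$. The functional $f\mapsto p(\gamma\cdot f)(1)$ is the required vector.
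\end{proof}

The next lemma is a version of the criterion of \cite{M2} for the algebras $\fu_D$.

\begin{lemma}\label{domain}
Suppose that a $\g$-module $N$ is generated by a $D$-vector $v\ne0$, and that every $D$-vector in $N$ is a multiple of $v$. Then $\Ann N$ is completely prime.
\end{lemma}

\begin{proof}
Let $U_D$ be the unipotent algebraic group with Lie algebra $\fu_D$. Let $X\in\fu_D$ act on $N$ by $X-\psi_D(X)$. Then $N$ is a quotient of $U(\g)$ with the adjoint action, so it is a rational $U_D$-module. We claim that $H^1(\fu_D,N)=0$.

Let $N_j\subset N$ be the space of invariants of the $\fc_k$ with $k\in D$ and $k>j$. It is stable under the Lie algebra of $P_j$. For $j\in D$, the operator $E_{j-1,j}$ is invertible on $N_j$, and we set
$$x_k:=E_{kj}-\psi_D(E_{kj}),\qquad y_k:=E_{j-1,j}^{-1}\,E_{j-1,k}\qquad(1\le k<j).$$
These operators on $N_j$ satisfy $[x_k,x_l]=[y_k,y_l]=0$ and $[y_k,x_l]=\delta_{kl}$, and the $x_k$ are locally nilpotent. By Kashiwara's lemma, $N_j\simeq\C[y_1,\dots,y_{j-1}]\otimes N_{j-1}$, with $x_k$ acting as $-\partial/\partial y_k$. Hence $H^q(\fc_j,N_j)=0$ for $q>0$. As $\fc_j$ is an ideal in $\bigoplus_{k\in D,\,k\le j}\fc_k$, the claim follows from the Hochschild--Serre spectral sequence.

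Thus $N$ is an injective rational $U_D$-module with a one-dimensional space of invariants, that is, $N\simeq\C[U_D]$. The endomorphism ring of this module is, up to passing to the opposite ring, the completion of $U(\fu_D)$ for the grading by heights of roots. It has no zero divisors, as one sees from the terms of lowest degree.

Now suppose that $xy=0$ for non-zero $x,y\in U(\g)/\Ann N$. Choose a finite-dimensional $\Ad U_D$-stable subspace $Y$ containing both. The pairs of lines in $Y$ with product zero form a non-empty, closed, $U_D$-stable subset of $\mathbb P(Y)\times\mathbb P(Y)$. By Borel's fixed point theorem, we may therefore assume that $x$ and $y$ are $U_D$-invariant. They are then non-zero $U_D$-endomorphisms of $N$ with product zero, a contradiction.
\end{proof}

\begin{proposition}\label{necessary}
Let $M$ be a Harish-Chandra module. Suppose that, for some $D$, the space of $D$-vectors in $M^*$ is non-zero and consists of full $D$-vectors. Then $M$ has a non-zero quotient whose annihilator is completely prime. In particular, this holds for every automorphic $M\neq0$.
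\end{proposition}

\begin{proof}
Let $\m\oplus\mathfrak r$ be the standard parabolic subalgebra whose Levi factor $\m$ has the simple root vectors $E_{j-1,j}$, $j\in D$. The space $Y$ of $D$-vectors in $M^*$ is killed by $\mathfrak r$ and is stable under $Z(\m)$. On it, $Z(\g)$ acts through the Harish-Chandra map $Z(\g)\to Z(\m)$, which is finite. Hence an ideal of finite codimension in $Z(\m)$ kills $Y$.

Choose $H$ in the center of $\m$ with positive integral eigenvalues on $\mathfrak r$, and choose a $Z(\m)$-eigenvector $v\in Y$ whose $H$-eigenvalue $\mu$ has the least possible real part. On $N:=U(\g)v$, the operator $H$ is semisimple with eigenvalues in $\mu-\N_0$, and its $\mu$-eigenspace is $U(\m)v$. So $Y\cap N\subset U(\m)v$. The character $\psi_D$ is non-degenerate on $\m\cap\n$. By Kostant's theorem \cite[\S3]{Ko}, a module which has an infinitesimal character and is generated by a Whittaker vector for such a character has only one line of Whittaker vectors. Thus $Y\cap N=\C v$, and $J:=(\Ann N)^t$ is completely prime by Lemma~\ref{domain}. Since $N\subset(M/JM)^*$, the module $M/JM$ is non-zero and has annihilator $J$. The last assertion follows from Lemma~\ref{density}.
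\end{proof}

\section{Some standard modules}

\subsection{Degenerate principal series}
We write $\times$ for normalized parabolic induction. A \emph{segment} is a sequence $(x,x+1,\dots,x+m-1)$ of complex numbers, together with a sign $\e\in\Z/2\Z$. It begins at $x$, ends at $x+m-1$, and defines the character
$$\sgn(\det)^\e\,|\det|^{x+\frac{m-1}2}\ \subset\ |\cdot|^x\sgn^\e\times\dots\times|\cdot|^{x+m-1}\sgn^\e$$
of $G_m$. For a sequence $\Delta=(\Delta_1,\dots,\Delta_k)$ of segments of total length $n$, let $I(\Delta)$ be the $\times$-product of these characters. The \emph{word} of $\Delta$ is the concatenation $a\in\C^n$ of the $\Delta_i$. We call $\Delta$ \emph{ordered} if the real parts of the ends of $\Delta_1,\dots,\Delta_k$ are weakly decreasing.

Part (i) of the following proposition is known, cf.~\cite[I.9]{MW1}, but it comes out of the proof of (ii). The Lie algebra action used in the proof is the analogue of a familiar one for highest weight modules \cite{BFK}.

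\begin{proposition}\label{base}
Let $\Sigma\subset\C$ be a set of representatives for $\C/\Z$.
\begin{enumerate}
\item[(i)] If all segments of $\Delta$ begin in $\Sigma$, then $I(\Delta)$ is irreducible and does not depend on their order.
\item[(ii)] Let $L$ be irreducible, and suppose that the entries of its infinitesimal character lie in $\Sigma+\N_0$. Then $L$ embeds in $I(\Delta)\otimes V$ for some $\Delta$ as in {\rm(i)} and some type $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $M$ has a generalized infinitesimal character. Let $\sff_xM$ be the summand of $M\otimes\C^n$ in whose infinitesimal character one entry $x$ has been replaced by $x+1$. Let $\se_xM$ be the summand of $M\otimes(\C^n)^*$ in which one entry $x+1$ has been replaced by $x$. These functors are exact. They act on the sum $R$, over all $n$, of the complexified Grothendieck groups, which is a ring under $\times$. Filtering $\C^n$ and its dual under a parabolic subgroup shows that they act by derivations.

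By the Langlands classification, $R$ is a polynomial ring. Its generators are the characters of $G_1$, two for each infinitesimal character $\{x\}$, and the essentially discrete series of $G_2$, one for each $\{x,y\}$ with $x-y$ a positive integer. Fix a finite set $\Sigma'\subset\Sigma$ and $r\geq1$, and let $R'$ be the subring where all entries lie in $\Sigma'+\{0,\dots,r-1\}$. A discrete series is the difference of a principal series and a finite-dimensional module. So $R'$ is also generated by characters of $G_1$ and finite-dimensional modules of $G_2$. On the span of these, the $\se_x$ and $\sff_x$ with $x\in\Sigma'+\{0,\dots,r-2\}$ act as the Chevalley generators of $\mathfrak s:=\bigoplus_{\sigma\in\Sigma'}\mathfrak{gl}_r$ act on a sum of copies of $\C^r$ and $\bigwedge^2\C^r$, by the Clebsch--Gordan formula. Hence $R'$ is an $\mathfrak s$-module. The class of $M$ has weight $\lambda=(\lambda_{\sigma,i})$, where $\lambda_{\sigma,i}$ is the multiplicity of the entry $\sigma+i-1$. The character of $R'$ is a product over $\Sigma'$ of copies of
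$$\prod_i(1-t_i)^{-2}\prod_{i<j}(1-t_it_j)^{-1}=\prod_i(1-t_i)^{-1}\sum_\mu s_\mu(t)=\sum_\lambda\prod_i(\lambda_i-\lambda_{i+1}+1)\,s_\lambda(t).$$
Here $s_\lambda$ is the Schur polynomial, and we used Schur's identity and Pieri's rule.

Call an irreducible module with entries in $\Sigma+\N_0$ \emph{extremal} if it is killed by $\se_x$ for all $x\in\Sigma+\N_0$. The classes of extremal modules are linearly independent highest weight vectors. So their weights $\lambda$ are dominant, and the number of them of weight $\lambda$ is at most
$$c(\lambda):=\prod_{\sigma,i}(\lambda_{\sigma,i}-\lambda_{\sigma,i+1}+1).$$

Now let $\Delta$ be as in (i). Tensoring the character of a segment with $(\C^m)^*$ lowers only the first entry of the segment. Hence all constituents of $I(\Delta)$ are extremal. Suppose that the segments with sign $\e=1$ have total length $q$. By Frobenius reciprocity, the $K$-type $\bigwedge^q\C^n$ occurs exactly once in $I(\Delta)$ and in the principal series containing it, and no other exterior power of $\C^n$ occurs. It is the lowest $K$-type of that principal series, so the constituent $J(\Delta)$ containing it is the Langlands subquotient \cite{V2}. Therefore $J(\Delta)$ determines, and is determined by, the multiset of the $n$ inducing characters, or equivalently $\Delta$ up to order.

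For $I(\Delta)$ to have weight $\lambda$, there must be $\lambda_{\sigma,i}-\lambda_{\sigma,i+1}$ segments of length $i$ beginning at $\sigma$. Up to order, there are exactly $c(\lambda)$ ways to choose their signs. Thus the $J(\Delta)$ exhaust the extremal modules. In particular, every extremal module contains an exterior power of $\C^n$, and so $I(\Delta)=J(\Delta)$. This proves (i).

If $L$ in (ii) is not extremal, choose an irreducible quotient $L_1$ of a non-zero $\se_xL$ with $x\in\Sigma+\N_0$. Then $L$ embeds in $L_1\otimes\C^n$. The entries of $L_1$ still lie in $\Sigma+\N_0$ and their sum has dropped by $1$, so after finitely many steps we reach an extremal module.
\end{proof}

\subsection{Highest weight modules}
For $a\in\C^n$, let $S(a)$ be the simple $\g$-module of highest weight $-a-\delta$. If $a$ is the word of $\Delta$, then $-a-\delta$ is a character of the parabolic subalgebra defining $I(\Delta)$, and we let $\cM(\Delta)$ be the generalized Verma module induced from it. For an irreducible Harish-Chandra module $L$, Frobenius reciprocity gives
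\begin{equation}\label{frobenius}
\operatorname{Hom}_\g(\cM(\Delta),L^*)\ne0\quad\Longleftrightarrow\quad L\text{ embeds in $I(\Delta)$ for some choice of the signs.}
\end{equation}
The signs arise from decomposing the left side under the component group of the Levi subgroup.

For $c\in\C/\Z$, let $T_c(a)$ be the tableau obtained by Schensted row insertion of the numbers $-a_p$ with $a_p\in c$, from left to right. We need the following results, for which we refer to \cite{Br,Ja}.
\begin{enumerate}
\item (Duflo, Joseph) Every primitive ideal is of the form $\Ann S(a)$, and $\Ann S(a)=\Ann S(a')$ if and only if $T_c(a)=T_c(a')$ for all $c$. Moreover, $n^2-d(S(a))$ is the sum of the squares of the lengths of all columns of all $T_c(a)$.
\item (M{\oe}glin \cite{M1}, Brundan \cite[Theorem 1.2]{Br}) The ideal $\Ann S(a)$ is completely prime if and only if the entries of each $T_c(a)$ can be permuted within rows so that every column, read from the first row on, has the form $y,y+1,y+2,\dots$.
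\end{enumerate}
We say that $a$ has \emph{pattern} $(n_1,c_1),\dots,(n_k,c_k)$ if it is a concatenation of $k$ strictly increasing sequences, the $i$th of which has length $n_i$ and lies in the class $c_i$.

\begin{lemma}\label{tableaux}
\begin{enumerate}
\item[(i)] Suppose that $a$ has pattern $(n_i,c_i)_i$ and that $d(S(a))=n^2-\sum n_i^2$. Then the columns of $T_c(a)$ have the lengths $n_i$ with $c_i=c$, and $a$ is determined by this pattern and $\Ann S(a)$.
\item[(ii)] If $\Delta$ is ordered, with word $a$, then $\cM(\Delta)=S(a)$, and the column lengths of $T_c(a)$ are the lengths of the segments lying in $c$.
\item[(iii)] The completely prime primitive ideals are the $\Ann\cM(\Delta)$ with $\Delta$ ordered.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $c$. By the dual Robinson--Schensted--Knuth correspondence \cite[A.4]{Fu}, the subword of $a$ in $c$ is determined by $T_c(a)$ and a semistandard tableau of the transposed shape with content $(n_i)_{c_i=c}$. Hence the column lengths of $T_c(a)$ dominate the decreasing rearrangement of this content. The sum of squares is strictly monotone for the dominance order, so (1) forces the two partitions to be equal for every $c$. There is then only one semistandard tableau of that shape and content.

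(ii) Jantzen's criterion \cite[Theorem 9.13]{Hu} says that $\cM(\Delta)$ is simple if a certain sum vanishes. Its terms are indexed by the pairs $x\in\Delta_i$, $y\in\Delta_j$ with $i<j$ and $y-x$ a positive integer. A term is zero if exchanging $x$ and $y$ produces a repeated entry within a block. As $\Delta$ is ordered, $y$ lies in $\Delta_i$ as well, so every term is zero.

Next let $y_1\le y_2\le\cdots$ be the negatives of the ends of the segments in a class $c$, and let $m_1,m_2,\dots$ be their lengths. We claim that the $r$th row of $T_c(a)$ consists of the numbers $y_i+r-1$ with $m_i\ge r$. Assume this for the segments before the $i$th, and insert $y_i+m_i-1,\dots,y_i$. The old entries of the first row are at most $y_i$. So the first new number is appended, and each later one bumps its predecessor. Thus $y_i$ remains in the first row, and $y_i+m_i-1,\dots,y_i+1$ pass to the second, where the same argument applies. This proves the claim and (ii). Part (iii) follows from the claim, (1), and (2).
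\end{proof}

\section{The classification}

\begin{theorem}\label{main}
For an irreducible Harish-Chandra module $L$ of $\GL_n(\R)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is automorphic.
\item[(b)] $\Ann L$ is completely prime.
\item[(c)] $L$ embeds in $I(\Delta)$ for an ordered sequence of segments $\Delta$.
\item[(d)] $L$ is generated by a scalar-valued automorphic form of moderate growth for a congruence subgroup of $\SL_n(\Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (d) implies (a), and (a) implies (b) by Proposition~\ref{necessary}. That (c) implies (d) is shown in Section~\ref{section.eisenstein}.

Assume (b). By Lemma~\ref{tableaux}, $\Ann L^*=\Ann S(a)$, where $a$ is the word of an ordered $\Delta$ and $S(a)=\cM(\Delta)$. By Proposition~\ref{base}, with a suitable $\Sigma$, we can also embed $L$ in $I(\Delta^0)\otimes V$, where $I(\Delta^0)$ is irreducible and the order of the segments of $\Delta^0$ is at our disposal. Let $n_i$ be their lengths and $c_i$ their classes. Since $I(\Delta^0)$ is a quotient of $L\otimes V^*$, we have
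$$d(L)=d(I(\Delta^0))=n^2-\sum n_i^2.$$
Evaluation at $1\in G$ gives a non-zero map $\cM(\Delta^0)\to(L\otimes V^*)^*$, hence a non-zero map
$$\cM(\Delta^0)\otimes V^*\longrightarrow L^*.$$
The source has finite length and is locally finite under the parabolic subalgebra, and its weights are all congruent modulo $\Z^n$. So the image has a simple submodule $S(a')$, where $a'$ has pattern $(n_i,c_i)_i$. By (\ref{faithful}), $\Ann S(a')=\Ann L^*=\Ann S(a)$. In particular, $d(S(a'))=n^2-\sum n_i^2$.

Comparing the column lengths given by Lemma~\ref{tableaux}(i) for $a'$ and by Lemma~\ref{tableaux}(ii) for $a$, we find that $\Delta^0$ and $\Delta$ have the same lengths in each class. Reorder $\Delta^0$ so that its pattern is that of $\Delta$, and repeat the construction. Now $a'$ and $a$ have the same pattern and give the same annihilator, so $a'=a$ by Lemma~\ref{tableaux}(i). Hence $\cM(\Delta)$ embeds in $L^*$, and (c) follows from (\ref{frobenius}).
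\end{proof}

\begin{remark}\label{gap}
Suppose that no two entries of the infinitesimal character of $L$ differ by $1$. Then only segments of length $1$ are available, so (b) forces $d(L)=n^2-n$ by Lemma~\ref{tableaux}. This accounts for the example on $\GL_3$ in the introduction, where $d(L)\le4$.
\end{remark}

\begin{theorem}\label{types}
An irreducible Harish-Chandra module $L$ is automorphic of type $V$ if and only if it embeds in $L'\otimes V$ for an irreducible $L'$ with completely prime annihilator. Every irreducible $L$ is automorphic of some type.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{main} and (\ref{tensor}). Conversely, an embedding of $L$ in $\cA\otimes V$ gives a non-zero map $L\otimes V^*\to\cA$. By Proposition~\ref{necessary}, $L\otimes V^*$ has a non-zero quotient $M$ with completely prime annihilator. Let $L'$ be an irreducible quotient of $M$. Then $L$ embeds in $L'\otimes V$, and
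$$d(L)\le d(L')\le d(M)\le d(L).$$
Since $\Ann M$ is prime, it equals $\Ann L'$. The last assertion follows from Proposition~\ref{base}, because the modules in part (i) of that proposition satisfy condition (c) of Theorem~\ref{main}.
\end{proof}

We call an irreducible $L$ \emph{large} if $d(L)=n^2-n$. The following result is proved in Section~\ref{section.extensions}.

\begin{theorem}\label{extensions}
Every Harish-Chandra module of $\GL_n(\R)$ is automorphic of some type if and only if $n\le3$. For any $n$, a Harish-Chandra module whose irreducible submodules are all large is automorphic of some type.
\end{theorem}

\section{Realization by Eisenstein series}\label{section.eisenstein}

Let $\bA$ be the ring of adeles of $\Q$. Sections of induced representations are taken to be finite under the standard maximal compact subgroup of $\GL_n(\bA)$. A section is \emph{flat} if its restriction to that subgroup does not depend on the parameters. We use the meromorphic continuation of Eisenstein series and intertwining operators from \cite{MW2}. We also use that an Eisenstein series induced from a character is holomorphic wherever its constant term along the Borel subgroup is, since it has no cuspidal component along other parabolic subgroups \cite[I.4.10]{MW2}.

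\begin{lemma}\label{tate}
Let $\omega\ne\omega'$ be Hecke characters of finite order. The standard intertwining operator on $\GL_{m+1}(\bA)$ which exchanges the two factors of
$$\omega(\det)\,|\det|^{b-\frac{m-1}2}\times\omega'\,|\cdot|^y$$
is holomorphic near every point $(b,y)$ with $\Re(b-y)\ge0$.
\end{lemma}

\begin{proof}
Put $\eta:=\omega/\omega'$ and $s:=b-y+1$. After dividing by a character of the determinant, a section becomes a function $F$ of the last row of the matrix, with $F(tv)=\eta(t)^{-1}|t|^{-s}F(v)$. It suffices to treat the value at $1$ of the image of a factorizable flat section, which is $\int_{\bA^m}F(1,x)\,dx$.

Let $S$ be a finite set of places, containing $\infty$, outside of which all data are unramified. We can write
$$F(v)=\frac1{c(s)L^S(s,\eta)}\int_{\bA^\times}\Phi(tv)\,\eta(t)\,|t|^s\,d^\times t,$$
with a Schwartz function $\Phi$ and an entire function $c$ which is non-zero at the given point. Indeed, for $p\notin S$ let $\Phi_p$ be the characteristic function of $\Z_p^{m+1}$. At the places in $S$, extend the restriction of $F$ to the unit sphere by a radial cutoff supported near that sphere. Then
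$$\int_{\bA^m}F(1,x)\,dx=\frac1{c(s)L^S(s,\eta)}\int_{\bA^\times}\Big(\int_{\bA^m}\Phi(t,x)\,dx\Big)\eta(t)\,|t|^{s-m}\,d^\times t .$$
This Tate integral is entire, because $\eta$ is non-trivial and of finite order. Finally, $L^S(s,\eta)\neq0$ for $\Re s\ge1$.
\end{proof}

\begin{proposition}\label{eisenstein}
If $\Delta$ is ordered, then values of Eisenstein series for a congruence subgroup define an embedding of $I(\Delta)$ in a finite direct sum of copies of $\cA$.
\end{proposition}

\begin{proof}
Choose pairwise distinct Hecke characters $\omega_1,\dots,\omega_k$ of finite order whose archimedean components are given by the signs of the segments. Let $\kappa_i$ be the midpoint of $\Delta_i$. For a flat section $\phi$ of
$$\omega_1(\det)|\det|^{\kappa_1+z_1}\times\dots\times\omega_k(\det)|\det|^{\kappa_k+z_k},$$
let $E(\phi,z)$ be the Eisenstein series. View $\phi$ as a section of the principal series. The constant term of $E(\phi,z)$ along the Borel subgroup is $\sum_wT(w,z)\phi$. Here $T(w,z)$ is the standard intertwining operator, and $w$ runs over the \emph{shuffles}, that is, the permutations of the word which preserve the order within each segment.

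We factor a shuffle as follows. Its first letter $y$ is the first letter of some $\Delta_j$. Move $y$ to the left across $\Delta_{j-1},\dots,\Delta_1$ in turn. Then remove $y$ from $\Delta_j$, and repeat with the remaining letters. No pair of letters is exchanged twice, so $T(w,z)$ is the product of the corresponding operators. At each stage, the section is induced from the characters of the letters already split off and of the remaining parts of the segments. The remaining part of $\Delta_i$ has the same end $b$ as $\Delta_i$. So each factor is induced from an operator as in Lemma~\ref{tate}, with $y\in\Delta_j$ for some $j>i$. Since $\Delta$ is ordered, $\Re(b-y)\ge0$. Therefore all $T(w,z)\phi$, and with them $E(\phi,z)$, are holomorphic at $z=0$.

As the $\omega_i$ are distinct, the terms with $w\ne1$ transform under the diagonal torus by characters different from that of the term $\phi$. Hence $\phi\mapsto E(\phi,0)$ is injective. Fix a non-zero finite part of $\phi$, invariant under an open compact subgroup $K_f$, and let the archimedean part run through $I(\Delta)$. The space $\GL_n(\Q)\backslash\GL_n(\bA)/K_f$ is a finite union of quotients of $G$ by groups containing a congruence subgroup of $\SL_n(\Z)$, and the proposition follows.
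\end{proof}

An irreducible submodule of $I(\Delta)$ projects injectively to one of the copies of $\cA$. This completes the proof of Theorem~\ref{main}.

\section{Extensions}\label{section.extensions}

\subsection{Modules which occur}
As in \cite{BK,ABR}, we obtain extensions from Taylor coefficients of Eisenstein series.

\begin{lemma}\label{jets}
Let $\Delta$ consist of segments of length at most $3$, with signs $\e_i$. Suppose that, whenever $x\in\Delta_i$, $y\in\Delta_j$, and $i<j$, we have $\Re(x-y)\geq0$ and the module $|\cdot|^x\sgn^{\e_i}\times|\cdot|^y\sgn^{\e_j}$ of $G_2$ is irreducible. Let $L_0\subset I(\Delta)$ be irreducible. Then every Harish-Chandra module $M\supset L_0$ has a homomorphism to $\cA$ which is non-zero on $L_0$.
\end{lemma}

\begin{proof}
Let $a$ be the word of $\Delta$. For $z\in\C^n$, let $P(z)$ be the principal series with exponents $a+z$ and the signs of $\Delta$, so that $L_0\subset P(0)$. Choose the $\omega_i$ and a non-zero finite part as in the proof of Proposition~\ref{eisenstein}, and extend the latter to a flat section of the principal series in the $n$ variables $z$. The Eisenstein series for the Borel subgroup then give a meromorphic family of maps $E(z):P(z)\to\cA^r$. We claim that it is holomorphic at $z=0$.

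The constant term is a sum over all permutations. Each is a permutation within the segments followed by a shuffle, with lengths adding. The operator for the shuffle is holomorphic by Lemma~\ref{tate} with $m=1$. On the Levi factor belonging to $\Delta_i$, our sections are spherical at all finite places, up to the twist by $\omega_i(\det)$. So the exchange of two letters of $\Delta_i$ acts on vectors of weight $2l$, for the corresponding $\mathrm{SO}(2)$, by the classical factor
\begin{equation}\label{cfactor}
\pm\frac{\xi(s)}{\xi(s+1)}\prod_{j=1}^{|l|}\frac{s-2j+1}{s+2j-1}.
\end{equation}
Here $\xi$ is the completed Riemann zeta-function and $s$ is the difference of the two exponents. Since the length is at most $3$, $s$ is near $-1$ or $-2$. There is no pole at $-2$, and at $-1$ the pole of the product is cancelled by that of $\xi(s+1)$. This proves the claim. Moreover, the $n$ inducing Hecke characters are distinct at $z=0$, so $E(0)$ is injective.

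Rearrange $a$ into a word $a'$ with weakly increasing real parts, by exchanging adjacent letters from different segments. By the irreducibility assumption, the normalized archimedean intertwining operators identify $P(z)$, holomorphically near $0$, with the rearranged principal series $P'(z)$. We may assume that $M$ has generalized infinitesimal character $a$. Let $Y(M)$ be the generalized eigenspace of the diagonal torus in $M/\n M$ with weight $a'+\delta$ and the signs of $P'(0)$. It is finite-dimensional.

The weights of $M/\n M$ have the form $wa'+\delta$, and $\Re(wa'-a')$ is a non-negative combination of positive roots. Hence $a'+\delta$ is not a weight of $\n^kM/\n^{k+1}M$ for any $k\geq1$. Thus $Y(M)$ is also the generalized eigenspace in every $M/\n^kM$, and likewise for $L_0$. By the Artin--Rees property for $\n$ \cite[\S4.1]{Wa}, $L_0\cap\n^kM\subset\n L_0$ for large $k$. It follows that $Y(L_0)\to Y(M)$ is injective.

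For large $k$, the nilpotent parts of the action of the torus make $Y(M)$ a module over
$$\mathcal O:=\C[z_1,\dots,z_n]/(z_1^k,\dots,z_n^k).$$
This algebra is self-injective, with socle spanned by $\zeta:=(z_1\cdots z_n)^{k-1}$. Let $\ell:Y(L_0)\to\C$ be given by evaluation at $1$ on $L_0\subset P'(0)$. The $\mathcal O$-linear map $\zeta\ell$ extends to $Y(M)\to\mathcal O$. By Frobenius reciprocity, we get a homomorphism from $M$ to the sections of $P'(z)\simeq P(z)$ modulo $(z_1^k,\dots,z_n^k)$, which is $\zeta$ times the inclusion on $L_0$. Composing with $E(z)$ gives a map $M\to\cA^r\otimes\mathcal O$ which equals $\zeta E(0)$ on $L_0$. One of its components is as required.
\end{proof}

We now prove the positive assertions of Theorem~\ref{extensions}. Let $L$ be an irreducible submodule of a Harish-Chandra module $M$, and assume that $n\le3$ or that $L$ is large. We claim that $L$ embeds in $I(\Delta)\otimes V$, where $I(\Delta)$ is irreducible and $\Delta$ satisfies the hypotheses of Lemma~\ref{jets}.

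Apply Proposition~\ref{base} and order $\Delta$. By lowering the representatives of the classes which occur, we may arrange that their real parts differ by at least $3$. Recall that $\chi_1\times\chi_2$ is reducible only if $\chi_1\chi_2^{-1}(t)=t^p\sgn(t)$ with $p\in\Z\setminus\{0\}$. If $L$ is large, then so is $I(\Delta)$, all segments have length $1$, and the hypotheses hold. If $n\le3$, they hold unless $\Delta$ consists of $(\sigma,\sigma+1)$ and $(\sigma)$ with the same sign $\e$. In that case, let $\Delta'$ consist of $(\sigma+1)$ with sign $\e+1$, followed by $(\sigma,\sigma+1)$ with sign $\e$. It satisfies the hypotheses, and $I(\Delta')$ is irreducible by Proposition~\ref{base}(i), applied to its contragredient. Since $\sff_\sigma I(\Delta)\simeq I(\Delta')$, the module $I(\Delta)$ embeds in $I(\Delta')\otimes(\C^3)^*$. This proves the claim.

Thus there is a surjection $L\otimes V^*\to I(\Delta)$. Apply Lemma~\ref{jets} to the quotient of $M\otimes V^*$ by its kernel. We obtain a homomorphism $M\to\cA\otimes V$ which is non-zero on $L$. If this can be done for every irreducible $L\subset M$, then, as $M$ has finite length, a finite direct sum of such homomorphisms is injective. \qed

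\subsection{Modules which do not occur}
The factor (\ref{cfactor}) does have a pole at $s=-3$, and this suggests where to look for a counterexample. Let $n\ge4$, and fix $\tau\in\R^n$ with $\tau_1=\tau_4$ and no other equalities among its coordinates. Write $g=u\operatorname{diag}(t_1,\dots,t_n)\kappa$ with $u$ upper triangular unipotent, $t_p>0$, and $\kappa\in K$. Set
$$h(g):=\sum_p\tau_p\log t_p,$$
and let $M_k$ be the Harish-Chandra module generated by the functions $1,h,\dots,h^k$. The next proposition completes the proof of Theorem~\ref{extensions}.

\begin{proposition}
For sufficiently large $k$, the module $M_k$ is not automorphic of any type.
\end{proposition}

\begin{proof}
We first reduce to scalar-valued forms. Filtering by the degree in the $\log t_p$ shows that every irreducible submodule of $M_k$ embeds in the spherical principal series with exponents $-\delta$, and hence is trivial. So the constants form the only irreducible submodule of $M_k$. If $M_k$ embeds in $\cA\otimes V$, we may therefore take $V$ irreducible. The image of $1$ then gives an embedding of $V^*$ in $\cA$, so $\dim V=1$ by Theorem~\ref{main}, and $M_k$ is automorphic. Since $M_k\subset M_{k+1}$, it suffices to derive a contradiction from the assumption that all $M_k$ are automorphic.

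The function $e^{zh}$ is the spherical vector in the principal series with exponents $a:=-\delta+z\tau$. Let $L_z$ be the module it generates. Take $z$ real, small, and outside a countable set, so that $a_1<\dots<a_n$ and the only integral difference is $a_4-a_1=3$. Then $L_z$ is the Langlands submodule, and in particular is irreducible. Being the spherical constituent, it is also a constituent of
$$\Pi_z:=F\times|\cdot|^{a_2}\times|\cdot|^{a_3}\times|\cdot|^{a_5}\times\dots\times|\cdot|^{a_n},$$
where $F$ is the three-dimensional spherical submodule of $|\cdot|^{a_1}\times|\cdot|^{a_4}$. Hence
\begin{equation}\label{small}
d(L_z)\le d(\Pi_z)=n^2-n-2 .
\end{equation}

Let $\Lambda$ be the $U(\g)[z]$-module generated by the family $e^{zh}$. By restriction to $K$, each of its $K$-isotypic parts is a free $\C[z]$-module of finite rank. This rank is at most the dimension of the same isotypic part of $\Pi_z$, which does not depend on $z$. Taking the coefficient of $z^k$ in the Taylor expansion maps $\Lambda/z^{k+1}\Lambda$ onto $M_k$. So the $K$-multiplicities of $M_k$ are at most $k+1$ times those of $\Pi_z$, and $d(M_k)<n^2-n$. An irreducible Whittaker module for a non-degenerate character has a centrally generated annihilator \cite[\S3]{Ko}, and hence has $d=n^2-n$. Thus no $M_k^*$ contains a non-zero $\{2,\dots,n\}$-vector.

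Let $M\subset\cA$ be the sum of the images of all $M_k$, and let $D:=\{3,\dots,n\}$. Lemma~\ref{density}(iii), applied to each $M_k$ and the set $\{2,\dots,n\}$, shows that $p_2W_2=0$. In other words, $D$ is adapted to $M$. Let $\fa$ be the ideal attached to $M$ in Lemma~\ref{density}. Then $\fa^t$ annihilates every $h^k$, hence $e^{zh}$, and hence $L_z$. By Lemma~\ref{density}(ii), every $D$-vector in $L_z^*$ is full.

There is a non-zero such vector. Indeed, restriction of functions to the lower right block $G_{n-1}$ kills $E_{1j}L_z$ for $j>1$. It maps $L_z$ non-trivially to a twist of the principal series with exponents $a_2,\dots,a_n$. No two of these exponents differ by an integer, so that principal series is irreducible and the map is onto. The pullback of a non-degenerate Whittaker functional is a non-zero $D$-vector.

By Proposition~\ref{necessary}, $\Ann L_z$ is completely prime. No two of the $a_p$ differ by $1$, so Remark~\ref{gap} gives $d(L_z)=n^2-n$. This contradicts (\ref{small}).
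\end{proof}

\end{document}
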